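# Ground states of the translation invariant Pauli–Fierz model without the energy inequality, and the failure of that inequality for the Pauli electron

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E(\xi)$ be the bottom of the spectrum of the massless Pauli–Fierz Hamiltonian $H(\xi)$ at total momentum $\xi$. Hasler and Siebert proved that $H(0)$ has a ground state if the energy inequality $E_m(\xi)\ge E_m(0)$ holds for all $\xi$ and all small photon masses $m$. We replace this hypothesis by a local, one-sided Dini condition on the massless energy, which applies at any momentum. Consequently, for every coupling, with or without spin, $H(\xi)$ has a ground state at every local minimum of $E$, and minima always exist. We also answer, in the negative, the question whether the energy inequality always holds for the Pauli electron. For large cutoff and large charge, $E$ attains its minimum only at nonzero momenta, and there are Fock ground states at those momenta.

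## 1. Introduction

### 1.1 The model

Let $\mathcal F$ be the symmetric Fock space over $\mathfrak h=L^2(\mathbb R^3\times\{1,2\})$, with vacuum $\Omega$. We suppress the polarization index where possible. Put
$$\phi(f)=a(f)+a^*(f),\qquad H_f=d\Gamma(|k|),\qquad P_f=d\Gamma(k),\qquad N=d\Gamma(1).$$
The form factor is any $\rho\in L^\infty(\mathbb R^3)$ with $\int|k||\rho|^2dk<\infty$. The *sharp cutoff* is $\rho=(2\pi)^{-3/2}1_{|k|\le\Lambda}$. With real transverse polarization vectors $\varepsilon_\lambda(k)$ depending on $k/|k|$, set
$$G(k,\lambda)=\frac{\rho(k)\varepsilon_\lambda(k)}{\sqrt{2|k|}},\qquad A(x)=\phi\big(\exp(-ik\cdot x)G\big),\qquad B=\operatorname{curl}A .$$
The letter $e$ always denotes the charge. For $e,g\in\mathbb R$, the Hamiltonian
$$H=\tfrac12(p+eA(x))^2+\tfrac{ge}4\,\sigma\cdot B(x)+H_f$$
on $L^2(\mathbb R^3;\mathbb C^2)\otimes\mathcal F$ is unitarily equivalent to the direct integral of the operators
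$$H(\xi)=\tfrac12v(\xi)^2+\tfrac{ge}4\,\sigma\cdot B(0)+H_f,\qquad v(\xi)=\xi-P_f+eA(0),$$
on $\mathcal H=\mathbb C^2\otimes\mathcal F$. Let $E(\xi)=\inf\operatorname{spec}H(\xi)$.

The value $g=0$ gives two copies of the spinless model. The value $g=2$ gives the physical Pauli kinetic energy $\frac12(\sigma\cdot(p+eA))^2$, used in [LMS, HH1]. In [HS1, HS2] the spin term is written $e\,\sigma\cdot B$, which is $g=4$.

### 1.2 Previous results

Let $E_m$ be the energy obtained by replacing $|k|$ with $\sqrt{k^2+m^2}$ in $H_f$. For the sharp cutoff, Hasler and Siebert [HS1] proved that $H(0)$ has a ground state provided that
$$E_m(\xi)\ge E_m(0)\quad\text{for all }\xi\in\mathbb R^3\text{ and all sufficiently small }m>0. \tag{EI}$$
To my knowledge this is the best existence result in Fock space at arbitrary coupling. It is the one used in the recent work [F]. Under the same hypothesis, [HS2] constructs infrared renormalized ground states for almost all $|\xi|<1$. For small $|e|$, the mass shell and ground states near $\xi=0$ are understood by renormalization methods [BCFS, C, CF].

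Without spin, (EI) holds for all $e$; see [LMS]. With spin, the energy inequality at general coupling is left open in [HSp, LMS, HS1, HS2]. Loss, Miyao and Spohn write: "Physically such a property appears to be obvious. But even for a single charge with spin we have no method to establish [it]."

For the Pauli electron with sharp cutoff and $e\neq0$, Hasler and Herbst [HH1] proved that $H(\xi)$ has no ground state if $E$ is differentiable at $\xi$ with $\nabla E(\xi)\ne0$. They considered it probable that $E$ has a nonvanishing derivative for all $e$ and all $\xi\neq0$. Their choice of bare mass differs from ours only by a scaling.

### 1.3 New results

**Theorem 1.** *Let $e,g\in\mathbb R$ and $\xi\in\mathbb R^3$. Put $\Delta(t)=\sup_{|q|\le t}\big(E(\xi)-E(\xi+q)\big)\ge0$. If*
$$\int_0^1\frac{\Delta(t)^2}{t^3}\,dt<\infty, \tag{D}$$
*then $E(\xi)$ is an eigenvalue of $H(\xi)$ of finite multiplicity, and its eigenvectors lie in $D(N^{1/2})$.*

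**Corollary 2.** *For all $e$, $g$ and $\rho$, the function $E$ attains its minimum, and $H(\xi)$ has a ground state at every local minimum $\xi$ of $E$.*

We have $E_m(\xi)\to E(\xi)$ as $m\downarrow0$, because the massive Hamiltonian lies between $H(\xi)$ and $H(\xi)+mN$. So (EI) implies $\Delta\equiv0$ at $\xi=0$, and Theorem 1 contains the main theorem of [HS1]. Much less than (EI) now suffices for a ground state of $H(0)$. For example, it is enough that
$$E(q)\ge E(0)-C|q|\,\big|\log|q|\big|^{-\beta}\quad\text{for small }q\text{ and some }\beta>\tfrac12 .$$

The next theorem shows that the minimum in Corollary 2 need not be at the origin.

**Theorem 3.** *Consider the Pauli electron ($g=2$) with sharp cutoff. There is $\Lambda_0$ such that for all $\Lambda\ge\Lambda_0$, all $|e|\ge\Lambda^{10}$ and all $\xi\in\mathbb R^3$,*
$$E(\xi)\ \ge\ \min E+|e|-\frac{|\xi|^2}{\Lambda e^2}.$$

**Corollary 4.** *Under the assumptions of Theorem 3:*

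(a) *$E(0)\ge\min E+|e|$. The energy inequality fails for $m=0$ and for all sufficiently small $m>0$.*

(b) *There is a sphere centred at $0$, of radius at least $\Lambda^{1/2}|e|^{3/2}$, at each point of which $\nabla E(\xi)=0$ and $H(\xi)$ has a ground state in Fock space.*

Part (a) settles the question in [LMS], and part (b) disproves the expectation in [HH1].

Theorem 3 concerns $g=2$ and parameters far from their physical values. It makes no claim for $g=4$. I also do not decide whether $H(0)$ itself has a ground state in the regime of Theorem 3.

### 1.4 Standard facts and notation

The operator $H(\xi)$ is self-adjoint on $D(P_f^2)\cap D(H_f)$. For $g=0$ this is [HS1, Theorem 3], and the Kato–Rellich theorem gives all $g$. Hence the space $\mathcal C$ of finite-particle vectors with compactly supported wave functions is a core. For the sharp cutoff, $H$ is self-adjoint on $D(p^2)\cap D(H_f)$ [HH2], so its form domain is $D(|p|)\cap D(H_f^{1/2})$.

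We use the standard bound
$$\|\phi(f)\psi\|\le2\|f\|_*\|(H_f+1)^{1/2}\psi\|,\qquad \|f\|_*^2=\int(1+|k|^{-1})|f|^2dk. \tag{1}$$
We write $\langle T\rangle_\psi$ for the quadratic form of $T$ at $\psi$. For a tuple of operators, $\|T\psi\|^2=\sum_j\|T_j\psi\|^2$.

## 2. Proof of Theorem 1 and Corollary 2

We work directly with approximate ground states of the massless operator. Step 1 is a nonperturbative replacement for [HS1, Lemma 8]. Step 3 uses the pull-through formula for compactness, in the manner of Gérard [G]. In this section constants may depend on $e,g,\rho$ and, after Lemma 5, on the fixed momentum $\xi$.

By (1), uniformly in $\xi$,
$$\tfrac12v(\xi)^2+\tfrac12H_f\le H(\xi)+C. \tag{2}$$
Moreover,
$$H(\xi+q)=H(\xi)+q\cdot v(\xi)+\tfrac12q^2. \tag{3}$$

**Lemma 5.** *$E$ is bounded below and $1$-Lipschitz, and $E(\xi)\to\infty$ as $|\xi|\to\infty$.*

*Proof.* The lower bound follows from (2). For a unit vector $\varphi\in\mathcal C$ we have $\xi=\langle v(\xi)+P_f-eA(0)\rangle_\varphi$. By (1), (2) and $|P_f|\le H_f$, this gives $|\xi|\le C(E(\xi)+C)$.

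Let $f_n\in\mathfrak h$ be unit vectors supported in $|k-q|\le1/n$. They tend weakly to zero. Hence $\langle a^*(f_n)\eta,a^*(f_n)\eta'\rangle\to\langle\eta,\eta'\rangle$ for finite-particle vectors $\eta,\eta'$. The commutation relations give, in norm,
$$\begin{aligned}
v(\xi+q)a^*(f_n)\varphi&=a^*(f_n)v(\xi)\varphi+o(1),\\
B(0)a^*(f_n)\varphi&=a^*(f_n)B(0)\varphi+o(1),\\
H_fa^*(f_n)\varphi&=a^*(f_n)(H_f+|q|)\varphi+o(1).
\end{aligned}$$
Thus $E(\xi+q)\le\langle H(\xi)\rangle_\varphi+|q|$. Take the infimum over $\varphi$. ∎

At a local minimum, $\Delta$ vanishes near $0$. So Corollary 2 follows from Lemma 5 and Theorem 1.

Now fix $\xi$ satisfying (D), and write
$$v=v(\xi),\qquad h=H(\xi)-E(\xi),\qquad L(k)=H(\xi-k)-E(\xi)+|k| .$$

### Step 1: operator inequalities

The function $\delta(t)=\Delta(t)+t^2/2$ is an increasing homeomorphism of $[0,\infty)$. Let $t(s)$ be its inverse. By monotonicity and (D),
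$$\frac{\delta(t)^2}{t^2}\le C\int_t^{2t}\frac{\delta(u)^2}{u^3}\,du\to0\qquad(t\to0).$$
So we can fix $s_0\in(0,1]$ with $s/t(s)\le\frac12$ for $0<s\le s_0$. Writing $t(s)^{-2}=\int_{t(s)}^\infty2u^{-3}du$ and using Fubini's theorem, we get
$$\int_0^{s_0}\frac{s\,ds}{t(s)^2}=\int_0^\infty\frac{\min(\delta(u),s_0)^2}{u^3}\,du<\infty. \tag{4}$$

For a unit vector $\nu\in\mathbb R^3$, (3) and the definition of $\Delta$ give $h\pm t\,\nu\cdot v+\delta(t)\ge0$. Equivalently,
$$\big\|(h+s)^{-1/2}(\nu\cdot v)(h+s)^{-1/2}\big\|\le\frac1{t(s)}\qquad(s>0). \tag{5}$$
Since $L(k)=h+|k|-k\cdot v+k^2/2$, it follows that
$$L(k)\ge\tfrac12(h+|k|)\qquad(|k|\le s_0). \tag{6}$$

By Lemma 5, the function $E(\xi-k)-E(\xi)+|k|$ is nondecreasing along rays and is at least $|k|-C$. By (6) it is therefore at least $s_0/2$ for $|k|\ge s_0$. Hence there is $c>0$ such that, for all $k$,
$$L(k)\ge c|k|\qquad\text{and}\qquad L(k)\ge c\min(h,1). \tag{7}$$

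### Step 2: the photon number

Put
$$V(k)=eG(k)\cdot v+\tfrac{ge}4\,\sigma\cdot(-ik\times G(k)).$$
If $\varphi$ lies in a bounded spectral subspace of $h$, then for almost every $k$,
$$a(k)\varphi=-L(k)^{-1}V(k)\varphi+L(k)^{-1}a(k)h\varphi. \tag{8}$$
To verify this pull-through formula, take $\eta\in\mathcal C$ and a bounded $f$ with compact support away from $0$. Commute $h$ through $a^*(f)$ in $\langle h\,a^*(f)\eta,\varphi\rangle$, using $k\cdot G=0$. Since $f$ is arbitrary, we obtain
$$\langle L(k)\eta,a(k)\varphi\rangle=\langle\eta,a(k)h\varphi-V(k)\varphi\rangle\quad\text{for a.e. }k.$$
Let $\eta$ run through a countable subset of $\mathcal C$ that is dense in the graph norm. Self-adjointness of $L(k)$ and (7) then give (8).

Suppose that $\|\varphi\|=1$ and $\langle h\rangle_\varphi\le\min(|k|,1)$. For $s=|k|\le s_0$, (5) and (6) give
$$\|L(k)^{-1}v_j\varphi\|\le\|L(k)^{-1/2}\|\,\|L(k)^{-1/2}(h+s)^{1/2}\|\,\frac{\|(h+s)^{1/2}\varphi\|}{t(s)}\le\frac{2\sqrt2}{t(s)}.$$
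For the spin term, and for $|k|>s_0$, we use (7) and (2). Altogether,
$$\|L(k)^{-1}V(k)\varphi\|\le Y(k):=C|G(k)|\Big(1+\frac{1_{|k|\le s_0}}{t(|k|)}\Big). \tag{9}$$
Since $\rho$ is bounded, (4) shows that $Y\in L^2$.

Choose unit vectors $\varphi_n\in\operatorname{Ran}1(h\le n^{-2})$, and define
$$F_n(k)=1_{|k|>1/n}\,a(k)\varphi_n,\qquad F_n\in L^2(dk;\mathcal H)=\mathfrak h\otimes\mathcal H .$$
By (7) and (2), the last term of (8) satisfies
$$\int_{|k|>1/n}\|L(k)^{-1}a(k)h\varphi_n\|^2dk\le Cn^3\|H_f^{1/2}h\varphi_n\|^2\le C/n. \tag{10}$$
Together with (9), this gives $\sup_n\|F_n\|<\infty$.

### Step 3: finitely many modes suffice

We claim that for every $\epsilon>0$ there is a finite-rank orthogonal projection $Q$ in $\mathfrak h$ with
$$\limsup_n\|((1-Q)\otimes1)F_n\|\le\epsilon. \tag{11}$$

Choose a compact annulus $\mathcal A\not\ni0$ with $\|1_{\mathcal A^c}Y\|\le\epsilon/2$. By the resolvent identity, (2), (3) and (7), the function $L(k)^{-1}$ is norm continuous on $\mathcal A$. So it is a uniform limit of step functions $\sum_l1_{\mathcal A_l}(k)L(k_l)^{-1}$.

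The vectors $v_j\varphi_n$ are uniformly bounded. Replacing $L(k)^{-1}$ by a suitable step function therefore changes $1_{\mathcal A}L(k)^{-1}V(k)\varphi_n$ by at most $\epsilon/2$ in $\mathfrak h\otimes\mathcal H$, uniformly in $n$. The resulting vector lies in $\operatorname{Ran}Q\otimes\mathcal H$, where $Q$ projects onto the span of the functions $1_{\mathcal A_l}G_j$ and $1_{\mathcal A_l}(k\times G)_j$. With (8)–(10), this proves (11).

### Step 4: removing the softest photons

Let $1_>$ and $1_<$ be the indicators of $|k|>1/n$ and $|k|\le1/n$. Second quantization of $f\mapsto(1_>f,1_<f)$, followed by the identification $\mathcal F(\mathfrak h\oplus\mathfrak h)\cong\mathcal F\otimes\mathcal F$, gives an isometry $I_n:\mathcal H\to\mathcal H\otimes\mathcal F$. Mark operators on the second factor by a prime. Then
$$I_nH_f=(H_f+H_f')I_n,\qquad I_nP_f=(P_f+P_f')I_n,$$
$$I_n\phi(f)=\big(\phi(1_>f)+\phi'(1_<f)\big)I_n,\qquad a(k)I_n=1_>(k)I_na(k).$$

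Put $\Psi_n=I_n\varphi_n$. We have $\|1_<G\|_*+\|1_<\,k\times G\|_*\to0$. So (1) and (2) give
$$\langle h\rangle_{\varphi_n}=\big\langle H(\xi-P_f')-E(\xi)+H_f'\big\rangle_{\Psi_n}+o(1).$$
Here $P_f'$ and $H_f'$ are multiplication operators, and $H_f'\ge|P_f'|$. Applying (7) for each value of $P_f'$ yields
$$\langle\min(h,1)\otimes1\rangle_{\Psi_n}\to0. \tag{12}$$

For $M\in\mathbb N$, the projection $P=1_{\mathbb C^2}\otimes\Gamma(Q)1(N\le M)$ has finite rank, and $1-P\le d\Gamma(1-Q)+N/M$. Therefore
$$\|((1-P)\otimes1)\Psi_n\|^2\le\|((1-Q)\otimes1)F_n\|^2+\|F_n\|^2/M .$$
Choose $\epsilon$ small and $M$ large. Then $\|(P\otimes1)\Psi_n\|\ge\frac12$ for large $n$. By (12), $\|P\,1(h\le s)\|\ge\frac12$ for every $s>0$. Since $P$ has finite rank, $P\,1(h\le s)\to P\,1(h=0)$ in norm as $s\downarrow0$. Hence $\ker h\ne\{0\}$.

Finally, let $\varphi\in\ker h$ be any unit vector. The last term in (8) vanishes, so $\langle N\rangle_\varphi\le\|Y\|^2$. Step 3 applies to $k\mapsto a(k)\varphi$, uniformly in $\varphi$. For suitable $Q$ and $M$ we thus get $\|(1-P)\varphi\|\le\frac12$ for all such $\varphi$. So $P$ is injective on $\ker h$, and $\dim\ker h<\infty$. This proves Theorem 1. ∎

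## 3. Two one-particle estimates

The following picture motivates the proof of Theorem 3. At large $e$, the electric field energy binds the electron to the centre of its photon cloud on the scale $e^{-1/2}$. On that scale the magnetic field is affine. A Pauli particle can save kinetic energy on helical field lines (Lemma 6), and it cannot save nearly as much in a curl-free field (Lemma 7). So $\operatorname{curl}B$ is large at the electron. Minimizing the field energy then makes $A$ large there as well, which is incompatible with a small total momentum.

From now on, $c$ and $C$ denote positive absolute constants. For a classical vector potential $\alpha$, let $D_\alpha=\sigma\cdot(-i\nabla+\alpha)$.

The first lemma constructs an approximate zero mode. It bends the two-dimensional Aharonov–Casher modes [AC] around a cylinder. Exact zero modes in three dimensions go back to Loss and Yau [LY].

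**Lemma 6.** *Let $n\ge1$ and $\alpha(y)=\frac12\big(y_2,\,-y_1,\,n(y_1^2+y_2^2-1)\big)$. There is a normalized Schwartz spinor $u$ with*
$$\|D_\alpha u\|\le C/n,\qquad\|(1+|y|)^3u\|\le C.$$

*Proof.* Use cylindrical coordinates $(r,\vartheta,z)$. Put $U=\operatorname{diag}(1,\exp(i\vartheta))$ and $W=n(r^2-1)/2$. On spinors independent of $\vartheta$,
$$r^{1/2}U^*D_\alpha Ur^{-1/2}=-i\sigma_1\partial_r-\frac W{nr}\sigma_2+\sigma_3(-i\partial_z+W).$$
Let $\tau=(1+n^{-2})^{-1/2}(\sigma_3-\sigma_2/n)$. The operator above equals $D_0+D_1$, where
$$\begin{aligned}
D_0&=-i\sigma_1\partial_r+\tau(-i\partial_z+W),\\
D_1&=-i(\sigma_3-\tau)\partial_z+\Big(\sigma_3-\frac{\sigma_2}n-\tau\Big)W+\frac{(r-1)W}{nr}\,\sigma_2 .
\end{aligned}$$
The matrix $i\sigma_1\tau$ is a traceless self-adjoint involution. Choose a unit eigenvector $\zeta$ with eigenvalue $1$. Then $\tau\zeta=-i\sigma_1\zeta$, so for scalar $F(r,z)$,
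$$D_0(F\zeta)=-i\sigma_1\zeta\,(\partial_r-i\partial_z+W)F .$$

Fix $\chi\in C_c^\infty((\frac12,2))$ equal to $1$ near $r=1$, and take
$$F=\chi(r)\exp\Big((r-iz)^2-\frac n6(r-1)^2(r+2)\Big).$$
The exponential factor is annihilated by $\partial_r-i\partial_z+W$. In $L^2(dr\,dz)$ we have
$$\|F\|^2\ge cn^{-1/2},\qquad\|(r-1)^2F\|\le\frac Cn\|F\|,\qquad\|\partial_zF\|+\|(1+|z|)^3F\|\le C\|F\| .$$
The term containing $\chi'$ is exponentially small in $n$, so $\|D_0(F\zeta)\|\le Cn^{-1}\|F\|$.

Next, $\|\sigma_3-\tau\|\le C/n$ and $\|\sigma_3-\sigma_2/n-\tau\|\le n^{-2}$. Also $|W|\le Cn|r-1|$ on the support of $\chi$. Hence $\|D_1(F\zeta)\|\le Cn^{-1}\|F\|$. Normalizing $u=r^{-1/2}UF\zeta$ proves the lemma. ∎

**Lemma 7.** *Let $\mu\ge1$ and let $\alpha$ be a real polynomial vector field of degree at most $2$. Put $b=\operatorname{curl}\alpha$, so that $\nabla b$ and $j=\operatorname{curl}b$ are constant. Every normalized, compactly supported $u\in H^1(\mathbb R^3;\mathbb C^2)$ satisfies*
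$$\mu\|D_\alpha u\|^2+\|yu\|^2+|\nabla b|^2+\mu|j|^2\ge c\,\mu^{3/14}.$$

*Proof.* Call the left side $R^2$. Suppose that $R^2\le c_0\mu^{3/14}$, where $c_0\le\frac14$. We derive a contradiction when $c_0$ is small. Put $n=|\nabla b|\le R$ and $r=\mu^{1/4}\ge2R$.

*Localization.* Choose a Lipschitz function $0\le\chi\le1$ with $\chi=1$ on $|y|\le r$, $\chi=0$ on $|y|\ge2r$, and $|\nabla\chi|\le1/r$. We have $\|1_{|y|>r}u\|\le R/r\le\frac12$. So $\psi=\chi u/\|\chi u\|$ satisfies
$$\|D_\alpha\psi\|\le4R\mu^{-1/2},\qquad\|y\psi\|\le2R,\qquad\||y|^2\psi\|\le4rR. \tag{13}$$

*Lower bounds on the kinetic energy.* Let $\Pi=-i\nabla+\alpha$ and $T=\|\Pi\psi\|^2$. We claim that
$$T^{-1}\le2R^2,\qquad|b(0)|\le C(T+nR),\qquad n^{2/3}\le CT. \tag{14}$$
The first bound follows from the diamagnetic inequality $\|\nabla|\psi|\|^2\le T$ and the uncertainty principle $\|\nabla|\psi|\|\,\|y\psi\|\ge\frac32$.

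For the other two we use the familiar commutator argument. Since $b_3=i[\Pi_1,\Pi_2]$, every smooth real $F$ with $|F|\le1$ satisfies
$$\Big|\int Fb_3|\psi|^2\Big|\le T+2\|\nabla F\|_\infty T^{1/2}.$$
The same holds for $b_1$ and $b_2$. Taking $F=1$ gives the second bound in (14).

Suppose $n_3=|\nabla b_3|\neq0$. Take $F=b_3(b_3^2+s^2)^{-1/2}$ with $s=32T$. Then $Fb_3\ge|b_3|-s$ and $|\nabla F|\le n_3/s$, so
$$\int|b_3||\psi|^2\le33T+\tfrac1{16}n_3T^{-1/2}.$$
On the other hand, every one-dimensional marginal of $|\psi|^2$ is bounded by $\int|\psi||\nabla|\psi||\le T^{1/2}$. Thus the slab of half-width $\frac14T^{-1/2}$ around the plane $b_3=0$ carries mass at most $\frac12$. This gives
$$\int|b_3||\psi|^2\ge\tfrac18n_3T^{-1/2}.$$
Hence $n_3\le CT^{3/2}$. The other components are treated alike, and (14) follows.

*The gradient part of the field is a commutator.* Write
$$b=\nabla f+\tfrac12j\times y,\qquad f=b(0)\cdot y+\tfrac12y\cdot Sy,$$
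where $S$ is the symmetric part of $\nabla b$. We have $D_\alpha^2=\Pi^2+\sigma\cdot b$ and $\sigma\cdot\nabla f=i[D_\alpha,f]$. Therefore
$$T\le\|D_\alpha\psi\|^2+2\|D_\alpha\psi\|\,\|f\psi\|+\tfrac12|j|\,\|y\psi\| .$$
By (13), (14), $|j|\le R\mu^{-1/2}$ and $R\le r$, this gives
$$T\le CR^2\mu^{-1/2}(1+T+nr).$$
Divide by $T$. By (14), $T^{-1}\le2R^2$ and $n/T\le Cn^{1/3}\le CR^{1/3}$. We obtain
$$1\le C\big(R^4\mu^{-1/2}+R^2\mu^{-1/2}+R^{7/3}\mu^{-1/4}\big)\le C\big(c_0^2+c_0+c_0^{7/6}\big).$$
This is false for small $c_0$. ∎

## 4. Proof of Theorem 3

### 4.1 Scaling and field translations

Conjugation by $(-1)^N$ changes the sign of $e$, so assume $e>0$. Put $\mu=\Lambda/2$. From now on the fields have the sharp cutoff at $|k|=1$. Let
$$K=\mu D^2+H_f,\qquad D=\sigma\cdot(p+eA(x)).$$
Its fibers are $K(\xi)=\mu(\sigma\cdot v(\xi))^2+H_f$. Put
$$\mathcal E(\xi)=\inf\operatorname{spec}K(\xi),\qquad\Sigma=\min\mathcal E=\inf\operatorname{spec}K .$$
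Dilating photon momenta by $\Lambda$ shows that the original $H(\xi)$ is unitarily equivalent to $\Lambda K(\xi/\Lambda)$. It therefore suffices to prove, for large $\mu$ and $e\ge\mu^{10}$, that
$$\mathcal E(\xi)-\Sigma+|\xi|^2/e^2\ge e/\mu\qquad\text{for all }\xi. \tag{15}$$
We assume $\mu\geq 1$ and $e\ge\mu^{10}$ throughout.

The components of $A$ and all their derivatives, at all points, commute strongly. This is because $\sum_\lambda G_iG_j$ is real and even in $k$. If $A^{(m)}(x)$ is the Taylor polynomial of order $m\le2$ at $0$, then (1) gives
$$\|(A(x)-A^{(m)}(x))\psi\|\le C|x|^{m+1}\|(H_f+1)^{1/2}\psi\|. \tag{16}$$
For $f\in\mathfrak h$ supported in $|k|\le1$, we use the Weyl formulas
$$\begin{aligned}
\exp(i\phi(f))\,H_f\,\exp(-i\phi(f))&=H_f+\phi(-i|k|f)+\||k|^{1/2}f\|^2,\\
\|H_f^{1/2}\exp(i\phi(f))\psi\|&\le\|H_f^{1/2}\psi\|+\||k|^{1/2}f\|\,\|\psi\| .
\end{aligned} \tag{17}$$

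Call a real divergence-free vector field $w$ *admissible* if its unitary Fourier transform $\hat w$ is bounded and supported in $|k|\le1$. Define
$$X(w)=\phi\big(i\sqrt{|k|/2}\;\varepsilon_\lambda\cdot\hat w\big),\qquad U_w=\exp(-iX(w)).$$
The operators $X(w)$ are smeared electric fields, and they commute strongly with each other. The commutation relations and (17) give
$$\begin{aligned}
U_w^*A(x)U_w&=A(x)+w(x),\\
U_w^*H_fU_w&=H_f+\phi\Big(\frac{|k|^2\,\varepsilon_\lambda\cdot\hat w}{\sqrt{2|k|}}\Big)+\frac12\int|k|^2|\hat w|^2dk .
\end{aligned} \tag{18}$$

Let $\alpha$ be a real divergence-free polynomial field of degree at most $2$, and let $|\alpha|$ be the norm of its coefficients. There is an admissible field $w[\alpha]$, linear in $\alpha$, with
$$|w[\alpha](x)-\alpha(x)|\le C|\alpha||x|^3,\qquad\|\widehat{w[\alpha]}\|_\infty\le C|\alpha|. \tag{19}$$
To construct it, take a real even $\eta$ with $\eta(0)=1$ and $\hat\eta\in C_c^\infty(\{|k|<\frac12\})$. Then $2\eta-\eta^2=1+O(|x|^4)$. Write $\alpha=\operatorname{curl}\beta$ with a polynomial $\beta$ depending linearly on $\alpha$, and put $w[\alpha]=\operatorname{curl}\big((2\eta-\eta^2)\beta\big)$.

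### 4.2 An upper bound on the minimal energy

**Proposition 8.** $\Sigma\le C\mu^{1/6}e$.

*Proof.* Put $R=\mu^{1/12}$. Apply Lemma 6 with $n=R^4$, and replace $\alpha(y)$ and $u(y)$ by $R^{-1}\alpha(y/R)$ and $R^{-3/2}u(y/R)$. Then
$$\|D_\alpha u\|\le CR^{-5}=CR\mu^{-1/2},\qquad\||y|^mu\|\le CR^m\quad(m=1,2,3).$$
The field $\alpha$ is divergence free. Its constant, linear and quadratic coefficients are $O(R^3)$, $O(R^{-2})$ and $O(R)$, respectively.

Write $y=\sqrt e\,x$. The polynomial $\alpha_e(x)=e^{-1/2}\alpha(y)$ has $|\alpha_e|\le CR\sqrt e$. By (19), $w=w[\alpha_e]$ satisfies
$$|ew(x)-\sqrt e\,\alpha(y)|\le CR|y|^3,\qquad\|\hat w\|_\infty\le CR\sqrt e .$$

Next we squeeze the vacuum fluctuations of $\nabla A(0)$. The functions $-ik_iG_j$ have real mutual inner products. Let $f_1,\dots,f_d$, with $d\le9$, be an orthonormal basis of their real span. Let $\Omega'$ be the normalization of $\exp(-\mu\sum_l\phi(f_l)^2)\Omega$. This is a Gaussian of width comparable to $\mu^{-1/2}$ in $d$ oscillator modes, all supported in $|k|\le1$. Hence
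$$\|\nabla A(0)\Omega'\|\le C\mu^{-1/2},\qquad\langle H_f\rangle_{\Omega'}\le\langle N\rangle_{\Omega'}\le C\mu .$$
By (16),
$$\|e(A(x)-A(0))\Omega'\|\le C\big(\sqrt e\,\mu^{-1/2}|y|+\mu^{1/2}|y|^2\big).$$

Put $u_e(x)=e^{3/4}u(\sqrt e\,x)$. Using the Pauli–Fierz transformation $\exp(-ie\,x\cdot A(0))$, define the normalized trial state
$$\Psi(x)=u_e(x)\otimes U_w\exp(-ie\,x\cdot A(0))\,\Omega' .$$
By (18) and the bounds above,
$$\begin{aligned}
\|D\Psi\|&=\big\|\sigma\cdot\big(p+ew(x)+e(A(x)-A(0))\big)\,u_e\otimes\Omega'\big\|\\
&\le C\big(\sqrt e\,R\mu^{-1/2}+R^4+\mu^{1/2}R^2\big)\le C\sqrt e\,R\mu^{-1/2}.
\end{aligned}$$
By (17),
$$\|H_f^{1/2}\Psi\|\le C\big(\sqrt\mu+e\|xu_e\|+R\sqrt e\big)\le CR\sqrt e .$$
Thus $\langle K\rangle_\Psi\le CR^2e$. ∎

### 4.3 Two local inequalities

Put $\ell=e^{-2/5}$, $\epsilon=e^{-1/5}$, and
$$J=(\operatorname{curl}B)(0)=\phi(|k|^2G).$$
Call a vector in the form domain of $K$ *localized* if it vanishes for $|x|>\ell$.

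**Proposition 9.** *Every localized unit vector $\Psi$ satisfies*
$$c\mu^{3/14}e\le\langle K+1\rangle_\Psi+\mu\|J\Psi\|^2 .$$

*Proof.* Let $\mathbf u_1,\mathbf u_2,\mathbf u_3$ be the constant coordinate vector fields, and put $X_j=X(w[\mathbf u_j])$. By (18) and (19), the unitary group generated by $X_j$ translates $A_j(0)$ and fixes all first and second derivatives of $A$ at $0$. Consequently the $X_j$ commute strongly with the coefficients of the polynomial
$$\mathsf a(x)=A^{(2)}(x)-A(0),$$
and
$$\exp(ie\,x\cdot A(0))\,X_j\,\exp(-ie\,x\cdot A(0))=X_j-ex_j .$$

Put $\Psi'=\exp(ie\,x\cdot A(0))\Psi$. By (16) and (1),
$$\begin{aligned}
\|\sigma\cdot(p+e\mathsf a(x))\Psi'\|&\le\|D\Psi\|+Ce\ell^3\|(H_f+1)^{1/2}\Psi\|,\\
\|(ex-X)\Psi'\|+\|\nabla B(0)\Psi'\|&\le C\|(H_f+1)^{1/2}\Psi\| .
\end{aligned}$$
Since $\mu e^2\ell^6=\mu e^{-2/5}\le1$, we get
$$\begin{aligned}
&\mu\|\sigma\cdot(p+e\mathsf a(x))\Psi'\|^2+\|(ex-X)\Psi'\|^2+\|\nabla B(0)\Psi'\|^2+\mu\|J\Psi'\|^2\\
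&\qquad\le C\langle K+1\rangle_\Psi+\mu\|J\Psi\|^2 .
\end{aligned} \tag{20}$$

By the spectral theorem, represent $\mathcal F$ as an $L^2$ space on which $X$ and the coefficients of $\mathsf a$ are real multiplication operators. At almost every point of the underlying measure space, $\Psi'$ is a compactly supported $H^1$ spinor in $x$. At such a point set
$$y=\sqrt e\,(x-X/e),\qquad\alpha(y)=\sqrt e\,\mathsf a(x),\qquad b=\operatorname{curl}_y\alpha .$$
Then
$$\sigma\cdot(p+e\mathsf a)=\sqrt e\,D_\alpha,\qquad ex-X=\sqrt e\,y,\qquad\nabla B(0)=\sqrt e\,\nabla b,\qquad J=\sqrt e\operatorname{curl}b .$$
Apply Lemma 7 pointwise and integrate. This shows that the left side of (20) is at least $c\mu^{3/14}e$. ∎

The next proposition says that $J$ is close to $\frac35A(0)$ in localized states of nearly minimal energy. The comparison states in its proof change the total momentum. This is why the global minimum $\Sigma$ appears.

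**Proposition 10.** *Let $\Phi=J-\frac35A(0)$. Every localized unit vector $\Psi$ satisfies*
$$\|\Phi\Psi\|^2\le C\big\langle(1+\epsilon)K-\Sigma+1\big\rangle_\Psi .$$

*Proof.* For $0<\kappa<\frac12$, let $m_\kappa(k)=(|k|^2-c_\kappa)1_{\kappa\le|k|\le1}$, with $c_\kappa$ chosen so that $\int m_\kappa\,dk=0$. Then $|m_\kappa|\le1$, and $c_\kappa\to\frac35$ as $\kappa\to0$. For $t\in\mathbb R^3$ define an admissible field by
$$\hat w(k)=(2\pi)^{-3/2}\,\frac{m_\kappa(k)}{|k|^2}\Big(t-\frac{(k\cdot t)k}{|k|^2}\Big).$$
It is even. Since $m_\kappa$ is radial with integral zero, $\int(k\cdot x)^2\hat w\,dk=0$. Expanding $\cos(k\cdot x)$ gives the first of the following bounds, both uniform in $\kappa$:
$$|w(x)-w(0)|\le C|t||x|^4,\qquad\int|k|^2|\hat w|^2dk\le C|t|^2 .$$

Apply $K\ge\Sigma$ to $\exp(-ie\,x\cdot w(0))U_w\Psi$. By (18),
$$\Sigma\le\mu\big(\|D\Psi\|+Ce\ell^4|t|\big)^2+\langle H_f+t\cdot\phi(m_\kappa G)\rangle_\Psi+C|t|^2 .$$
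We have $\mu\epsilon^{-1}e^2\ell^8=\mu/e\le1$. So the first term is at most $(1+\epsilon)\mu\|D\Psi\|^2+C|t|^2$. Let $\kappa\to0$, using (1). We obtain an absolute constant $C_1$ such that, as forms on localized vectors,
$$(1+\epsilon)K-\Sigma\ge-t\cdot\Phi-C_1|t|^2\qquad\text{for all }t\in\mathbb R^3. \tag{21}$$

Now localize in the commuting components of $\Phi$. For $s\in\mathbb R^3$ put
$$\theta(s)=\pi^{-3/4}\exp(-|s|^2/2),\qquad\Psi_s=\theta(\Phi-s)\Psi .$$
By Fourier inversion and (17), $\Psi_s$ lies in the form domain, and it is localized. Since $\theta(\Phi-s)$ commutes with $D$,
$$\int\|\Psi_s\|^2ds=1,\qquad\int\|D\Psi_s\|^2ds=\|D\Psi\|^2 .$$
Plancherel's theorem and (17) give
$$\int\|H_f^{1/2}\Psi_s\|^2ds=\int\theta(q)^2\,\|H_f^{1/2}\exp(iq\cdot\Phi)\Psi\|^2dq\le\langle H_f\rangle_\Psi+C,$$
because the term linear in $q$ integrates to zero.

Apply (21) to $\Psi_s$ with $t=-s/(2C_1)$. Its right side becomes $\big(\Phi^2-(\Phi-s)^2\big)/(4C_1)$. Integrating over $s$ gives
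$$\langle(1+\epsilon)K-\Sigma\rangle_\Psi+C\ge\frac1{4C_1}\Big(\|\Phi\Psi\|^2-\frac32\Big).\qquad∎$$

### 4.4 A lower bound in every fiber

Consider the nonnegative form $M=K-\Sigma+A(x)^2$, where $x$ is the electron position. For a localized unit vector, (16) gives
$$\|J\Psi\|^2\le2\|\Phi\Psi\|^2+C\|A(x)\Psi\|^2+C\ell^2\langle K+1\rangle_\Psi .$$
Insert this and Proposition 10 into Proposition 9. Using $\mu\ell^2\le\mu\epsilon\le1$ and $K\le\Sigma+M$, we obtain
$$c\mu^{3/14}e\le\Sigma+\mu+\mu\langle M\rangle_\Psi. \tag{22}$$
The form $M$ is invariant under the translations generated by $p+P_f$. So (22) holds for unit vectors supported in any ball of radius $\ell$.

Take a real $\chi\in C_c^\infty(\{|x|<1\})$ with $\int\chi^2=1$, and put $\chi_z(x)=\ell^{-3/2}\chi((x-z)/\ell)$. For any unit vector $\Psi$ in the form domain, the IMS localization formula reads
$$\int\langle M\rangle_{\chi_z\Psi}\,dz=\langle M\rangle_\Psi+\mu\ell^{-2}\|\nabla\chi\|^2 .$$
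Note that $\mu^2\ell^{-2}=\mu^2e^{4/5}\le e$. So (22) and Proposition 8 give
$$\mu M\ge\big(c\mu^{3/14}-C\mu^{1/6}\big)e .$$
Since $\frac3{14}>\frac16$, the right side is at least $4e$ for large $\mu$.

The fibers of $M$ are $K(\xi)-\Sigma+A(0)^2$. Their expectations in a fixed vector are continuous in $\xi$. Testing with wave packets that concentrate at one momentum, we conclude that
$$K(\xi)-\Sigma+A(0)^2\ge4e/\mu\qquad\text{for every }\xi. \tag{23}$$

### 4.5 The total momentum controls $A(0)$

Fix $\xi$. In proving (15) we may assume $\mathcal E(\xi)\le\Sigma+e/\mu$. Let $\varphi$ be a unit vector in the spectral subspace of $K(\xi)$ for $[\mathcal E(\xi),\mathcal E(\xi)+1]$. Write $D_\xi=\sigma\cdot v(\xi)$. Proposition 8 gives the crude bounds
$$\|K(\xi)\varphi\|\le C\mu e,\qquad\|D_\xi\varphi\|^2\le Ce,\qquad\langle H_f+1\rangle_\varphi\le C\mu e .$$

For $\eta\in\mathcal C$ we have
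$$\operatorname{Re}\langle D_\xi^2\eta,H_f\eta\rangle=\|H_f^{1/2}D_\xi\eta\|^2+\operatorname{Re}\langle D_\xi\eta,[D_\xi,H_f]\eta\rangle .$$
The commutator $[D_\xi,H_f]=e\,\sigma\cdot[A(0),H_f]$ is linear in the field, so (1) applies to it. Expanding $\|K(\xi)\eta\|^2$ therefore gives
$$\|H_f\eta\|^2\le\|K(\xi)\eta\|^2+C\mu e\,\|D_\xi\eta\|\,\|(H_f+1)^{1/2}\eta\| .$$
This extends by closure to the domain of $K(\xi)$. Hence
$$\|P_f\varphi\|\le\|H_f\varphi\|\le C\mu e .$$
Also,
$$\|v(\xi)\varphi\|^2=\|D_\xi\varphi\|^2-e\langle\sigma\cdot B(0)\rangle_\varphi\le Ce+Ce\sqrt{\mu e}\le Ce^2 .$$
From $eA(0)=v(\xi)+P_f-\xi$ we obtain
$$\|A(0)\varphi\|\le|\xi|/e+C\mu .$$

Take the expectation of (23) in $\varphi$:
$$\mathcal E(\xi)-\Sigma+2|\xi|^2/e^2+C\mu^2\ge4e/\mu .$$
For large $\mu$ we have $C\mu^2\le2e/\mu$, because $e\ge\mu^{10}$. Since $\mathcal E(\xi)\ge\Sigma$, inequality (15) follows. This proves Theorem 3. ∎

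### 4.6 Proof of Corollary 4

Part (a) is Theorem 3 at $\xi=0$, together with the pointwise convergence $E_m\to E$.

For (b), let $\xi_*$ minimize $E$. It exists by Lemma 5. Theorem 3 gives $|\xi_*|^2\ge\Lambda|e|^3$. By rotation invariance, every $\xi$ with $|\xi|=|\xi_*|$ is a minimizer. So $H(\xi)$ has a ground state by Corollary 2.

Finally, (3) implies $E(\xi+q)+E(\xi-q)\le2E(\xi)+q^2$. At a minimizer this gives $0\le E(\xi+q)-E(\xi)\le q^2$. Hence $E$ is differentiable there, with $\nabla E(\xi)=0$. ∎
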